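\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{note}{Note}

\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\Io}{\mathcal I_{\mathrm o}}
\newcommand{\Eo}{\mathcal E_{\mathrm o}}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\emptyset}{\varnothing}

\title{A greedy proof of the quasi-tree expansion\\ of the Bollob\'as--Riordan polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of F.~Vignes-Tourneret's quasi-tree expansion of the signed Bollob\'as--Riordan polynomial, for ribbon graphs orientable or not. A spanning subgraph is turned into a quasi-tree by merging its boundary circles, always along the lowest possible edge. Read backwards, this rule gives the expansion. No resolution tree, minor or reduction relation is needed.
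\end{abstract}

\section{Introduction}

A ribbon graph is a graph thickened into a surface. Its spanning subgraphs therefore have boundary circles, and those with a single circle are called quasi-trees.

W.~Tutte wrote his polynomial as a sum over spanning trees \cite{Tutte}. H.~Crapo explained this formula by a partition of the spanning subgraphs into packets, one for each tree \cite{Crapo}. For the ribbon graph polynomial of B.~Bollob\'as and O.~Riordan \cite{BR}, a sum over quasi-trees was found by A.~Champanerkar, I.~Kofman and N.~Stoltzfus in the orientable case \cite{CKS}. F.~Vignes-Tourneret proved it for all signed ribbon graphs \cite{VT}, and E.~Dewey independently treated the unsigned non-orientable case \cite{Dewey}. The purpose of this article is to give a simpler proof of the main theorem of \cite{VT}, stated below as Theorem~\ref{thm:main}.

The difficulty is to show that the packets defined by the activities form a partition. In \cite{CKS,VT} one builds a binary tree of partial resolutions, from the highest edge down. One then shows that each leaf contains one quasi-tree, and that its unresolved edges are exactly the live orientable ones. The boundary circles within a packet are counted separately. C.~Butler's extension to the Krushkal polynomial \cite{Butler} quotes this analysis. S.~Huggett and I.~Moffatt \cite{HM} and M.~Thompson \cite{Thompson} treat more general polynomials by deletion and contraction. A.~Morse carried the activities over to delta-matroids \cite{Morse}. The most economical earlier argument that we know is that of C.~Merino, I.~Moffatt and S.~Noble for the transition polynomial of a multimatroid \cite{MMN}. It is an induction on the highest element, which distinguishes a singular and a non-singular case and follows fundamental circuits through minors. These authors also obtain the partition for all delta-matroids. For a recent expansion of the two-variable polynomial which uses a basepoint, see \cite{PT}.

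We go in the opposite direction, from the lowest edge up, and never remove an edge from the picture. Given a spanning subgraph, take the lowest edge which touches two different boundary circles. Add it if it is absent, take it out if it is present, and repeat. The inverse of one step simply cuts a circle in two. From this single operation we get at once the partition, its description by activities and the number of boundary circles of every subgraph. Internal and external edges are handled together, and neither bridges nor non-orientable edges require a case of their own.

Section~\ref{sec:dual} fixes the notation and describes the cutting of a circle. Section~\ref{sec:act} defines activities for an arbitrary spanning subgraph. The partition is proved in Section~\ref{sec:packets}, and in Section~\ref{sec:exp} we sum over each packet. An appendix works through an example.

\begin{note}
Several ingredients are classical. Splicing closed curves into one is the usual construction of an Euler tour \cite{Hierholzer}. Doing it lowest edge first is J.~Kruskal's spanning tree algorithm \cite{Kruskal}, run here in a partial dual. Lemma~\ref{lem:cut} is the familiar description of S.~Chmutov's duality along one edge \cite{Chmutov}. The idea of locating the packet of a set from the set itself, through least elements, is known for matroids and set systems \cite{Dawson,GT}, and activities of arbitrary transversals appear in \cite{MMN}. The computations of Section~\ref{sec:exp} condense those of \cite{CKS,VT}. Our contribution is the argument of Lemma~\ref{lem:step} and Proposition~\ref{prop:partition}. The proofs use only definitions from the works cited.
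\end{note}

\section{Partial duals of a ribbon graph}\label{sec:dual}

\subsection{Ribbon graphs}

A ribbon graph $G$ is a surface, possibly non-orientable, made of finitely many disjoint discs, the vertices, and disjoint rectangles, the edges. Each edge is glued to the boundaries of the vertices along its two \textbf{short} sides. Its two other sides are \textbf{long}. Throughout, $G$ is connected and its edge-set $E$ carries a total order $\prec$.

For a graph or a ribbon graph, $v$ and $k$ are the numbers of vertices and components, $r=v-k$ is the rank, and the nullity $n$ is the number of edges minus $r$. We identify $A\subseteq E$ with the spanning subgraph $F_A$, the union of all the vertices and of the edges in $A$. We write $f(A)$ for its number of boundary circles and put
\[
g(A)=k(A)-f(A)+n(A).
\]
A set $Q\subseteq E$ is a \textbf{quasi-tree} if $f(Q)=1$. The set of quasi-trees is $\cQ_G$. To \textbf{switch} an edge $e$ is to replace $A$ by the symmetric difference $A\sd e:=A\sd\{e\}$.

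\subsection{Circles and arrows}

Orient the boundary of each edge once and for all. The boundary of $F_A$ runs along exactly two sides of each $e\in E$: the long ones if $e\in A$, the short ones otherwise. These two oriented sides are the \textbf{arrows} of $e$.

\begin{defn}[Partial dual \cite{Chmutov}]
The partial dual $G^A$, in its combinatorial representation, consists of the boundary circles of $F_A$ together with the arrows of all the edges of $G$. In $G^A$,
\begin{itemize}
\item an edge is a \textbf{loop} if its two arrows lie on the same circle,
\item a loop is \textbf{orientable} if its arrows point the same way around that circle,
\item two loops \textbf{cross} if their four arrows lie on one circle and alternate.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:conn}
A set $A$ is a quasi-tree if and only if every edge is a loop in $G^A$.
\end{lemma}
\begin{proof}
Necessity is clear. The union of the boundaries of all the vertices and edges of $G$ is connected, because $G$ is. This set is also the union of the circles of $G^A$ and of the pairwise disjoint boundaries of the edges. If each edge meets only one circle, there can thus be only one circle.
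\end{proof}

\begin{lemma}[Cutting a circle]\label{lem:cut}
An edge $e$ is an orientable loop in $G^A$ if and only if it is not a loop in $G^{A\sd e}$. In that case:
\begin{enumerate}
\item[(a)] $f(A\sd e)=f(A)+1$;
\item[(b)] the loops of $G^{A\sd e}$ are the loops of $G^A$, other than $e$, which do not cross $e$;
\item[(c)] these loops have the same orientability and the same mutual crossings in $G^A$ and in $G^{A\sd e}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Name the corners of $e$ cyclically $a,b,c,d$, so that its arrows in $G^A$ are $ab$ and $cd$. Switching $e$ replaces them by $bc$ and $da$. The rest of the boundary does not move. It consists of circles and of two arcs $P,P'$ which join the four corners in pairs.

The edge $e$ is an orientable loop in $G^A$ exactly when these pairs are $\{b,c\}$ and $\{d,a\}$. This is also exactly when $bc$ and $da$ close $P$ and $P'$ into two different circles. Hence the equivalence, and (a). Another loop ceases to be a loop precisely when it has one arrow on $P$ and one on $P'$, that is, when it crosses $e$. No new loop appears, so (b) holds. Finally, the order and directions of the arrows along $P$, along $P'$ and along the other circles are unchanged, and a loop on $P$ crosses no loop on $P'$, either before or after the switch. This gives (c).
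\end{proof}

In particular, \emph{switching a non-loop lowers $f$ by one}.

\section{Activities with respect to a spanning subgraph}\label{sec:act}

\begin{defn}[Activities for a quasi-tree \cite{CKS,VT}]
Let $Q\in\cQ_G$. An edge is \textbf{live} if it crosses no lower edge in $G^Q$, and \textbf{dead} otherwise. Among the live edges which are orientable in $G^Q$, those in $Q$ form the set $\Io(Q)$ and those outside $Q$ form the set $\Eo(Q)$. We put
\[
B(Q)=Q\setminus\Io(Q).
\]
\end{defn}

Thus $B(Q)$ consists of the dead edges of $Q$ and its live non-orientable edges. It is the set written $\mathcal D(Q)\cup\mathcal I_{\mathrm n}(Q)$ in \cite{VT}. We now extend the notion of a live orientable edge to all spanning subgraphs.

\begin{defn}[Activities for any subgraph]
For $A\subseteq E$, let $\cL(A)$ be the set of orientable loops $e$ of $G^A$ such that every edge lower than $e$ is a loop of $G^A$ which does not cross $e$.
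\end{defn}

For a quasi-tree all edges are loops, so $\cL(Q)=\Io(Q)\cup\Eo(Q)$.

\begin{lemma}\label{lem:step}
We have $e\in\cL(A)$ if and only if $e$ is the lowest non-loop of $G^{A\sd e}$. In that case,
\begin{equation}\label{eq:L}
\cL(A\sd e)=\{e'\in\cL(A): e'\prec e\}.
\end{equation}
\end{lemma}
\begin{proof}
The equivalence is that of Lemma~\ref{lem:cut}, combined with (b). Suppose that its two sides hold. As $e$ is not a loop of $G^{A\sd e}$, all members of $\cL(A\sd e)$ are lower than $e$. The edges lower than $e$ are loops in both partial duals, with the same orientability and mutual crossings by (c). So such an edge is in $\cL(A\sd e)$ if and only if it is in $\cL(A)$.
\end{proof}

\section{Packets of spanning subgraphs}\label{sec:packets}

\begin{prop}\label{prop:partition}
Every $A\subseteq E$ can be written in exactly one way as $A=Q\sd S$ with $Q\in\cQ_G$ and $S\subseteq\cL(Q)$. Moreover $f(A)=1+|S|$.
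\end{prop}
\begin{proof}
Starting from $A$, switch the lowest non-loop of the current partial dual, as long as there is one. Each step lowers $f$ by one, so the process stops. By Lemma~\ref{lem:conn}, it does so exactly when it reaches a quasi-tree.

Now read the process backwards. By Lemma~\ref{lem:step}, it switches $e_1,\dots,e_p$ in this order and stops at the quasi-tree $Q$ if and only if $A=Q\sd e_p\sd\cdots\sd e_1$ and
\[
e_p\in\cL(Q),\quad e_{p-1}\in\cL(Q\sd e_p),\quad\dots,\quad e_1\in\cL(Q\sd e_p\sd\cdots\sd e_2).
\]
By \eqref{eq:L}, applied from left to right, the displayed conditions say precisely that $e_p\succ\dots\succ e_1$ and that all these edges lie in $\cL(Q)$. So the process yields a decomposition $A=Q\sd S$, with $S=\{e_1,\dots,e_p\}$. Conversely, any decomposition, with $S$ listed in increasing order, describes the process started at $A$, whence uniqueness. There are $|S|$ steps, so $f(A)=1+|S|$.
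\end{proof}

\section{Quasi-tree expansions}\label{sec:exp}

\subsection{The signed Bollob\'as--Riordan polynomial}

Let each edge now carry a sign, and let $e_+(A)$ and $e_-(A)$ count the positive and negative edges in $A$. With $s(A)=\frac12\big(e_-(A)-e_-(E\setminus A)\big)$, the signed polynomial of S.~Chmutov and I.~Pak \cite{CP} is
\begin{equation}\label{eq:Rs}
R_s(G;x+1,y,z)=\sum_{A\subseteq E}x^{k(A)-k(G)+s(A)}\,y^{n(A)-s(A)}\,z^{g(A)}.
\end{equation}
For positive signs it is the Bollob\'as--Riordan polynomial $R(G;x+1,y,z,w)$ at $w=1$.

\begin{defn}[Rank polynomial \cite{GR}]
For a signed graph $H$,
\[
Ra(H;\alpha,\beta,\gamma,\delta)=\sum_{W\subseteq H}\alpha^{e_+(\overline W)+e_-(W)}\beta^{e_+(W)+e_-(\overline W)}\gamma^{k(W)-k(H)}\delta^{n(W)},
\]
where $W$ ranges over the spanning subgraphs of $H$ and $\overline W$ has the complementary edge-set. The Tutte polynomial is $T(H;x,y)=Ra(H;1,1,x-1,y-1)$.
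\end{defn}

\begin{defn}[The graph $G_Q$ \cite{CKS,VT}]
For $Q\in\cQ_G$, the signed graph $G_Q$ has one vertex for each component of $F_{B(Q)}$. Its edge-set is $\Io(Q)$, each edge joining the components to which it is attached in $G$.
\end{defn}

\begin{thm}[Quasi-tree expansion \cite{VT}]\label{thm:main}
For every connected signed ribbon graph $G$, orientable or not, and every total order on its edges,
\begin{align*}
R_s(G;x+1,y,z)={}&(x^{-1/2}y^{1/2})^{e_-(E)}\sum_{Q\in\cQ_G}x^{e_-(B)}\,y^{n(B)-e_-(B)}\,z^{g(B)}\\
&\times(1+x)^{e_-(\Eo)}(1+y)^{e_+(\Eo)}\,(x^{1/2}y^{-1/2})^{r(G_Q)+e_-(\Io)}\\
&\times Ra\big(G_Q;1,x^{-1/2}y^{1/2},x^{1/2}y^{1/2},x^{1/2}y^{1/2}z^2\big),
\end{align*}
where $B$, $\Io$ and $\Eo$ stand for $B(Q)$, $\Io(Q)$ and $\Eo(Q)$.
\end{thm}

\begin{cor}\label{cor:unsigned}
With the same notation, an unsigned connected ribbon graph satisfies
\[
R(G;x,y,z,1)=\sum_{Q\in\cQ_G}y^{n(B)}z^{g(B)}(1+y)^{|\Eo|}\,T(G_Q;x,yz^2+1).
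\]
\end{cor}

The \textbf{packet} of $Q$ is the family of sets $Q\sd S$ with $S\subseteq\cL(Q)$. Writing $S=(\Io\setminus X)\cup Y$, these are the sets
\[
A=B\cup X\cup Y,\qquad X\subseteq\Io,\quad Y\subseteq\Eo.
\]
It remains to add up their monomials.

\begin{lemma}\label{lem:param}
For such a set $A$, let $W$ be the spanning subgraph of $G_Q$ with edge-set $X$. Then
\begin{align*}
f(A)&=f(B)-|X|+|Y|, & k(A)&=k(W),\\
n(A)&=n(B)+n(W)+|Y|, & g(A)&=g(B)+2n(W).
\end{align*}
\end{lemma}
\begin{proof}
Proposition~\ref{prop:partition} gives $f(A)=1+|\Io|-|X|+|Y|$, hence the first formula. In particular $f(B\cup\{e\})>f(B)$ for $e\in\Eo$. So $e$ is a loop in $G^B$, and both its short sides lie on one component of $F_B$. Therefore $k(A)=k(B\cup X)=k(W)$. As $W$ has $k(B)$ vertices,
\begin{equation}\label{eq:nW}
n(W)=|X|-k(B)+k(W).
\end{equation}
It follows that $n(A)-n(B)=|X|+|Y|+k(W)-k(B)=n(W)+|Y|$ and that $(k-f)(A)-(k-f)(B)=n(W)-|Y|$. The sum of these two equalities is the last formula.
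\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:unsigned}]
By Proposition~\ref{prop:partition}, we may sum \eqref{eq:Rs} packet by packet. Put $u=x^{1/2}y^{-1/2}$. The monomial of $A$ is $u^{2e_-(A)-e_-(E)}x^{k(A)-1}y^{n(A)}z^{g(A)}$. By Lemma~\ref{lem:param}, in the packet of $Q$ it equals
\[
\Big[u^{2e_-(B)-e_-(E)}y^{n(B)}z^{g(B)}\Big]\,
\Big[x^{e_-(Y)}y^{e_+(Y)}\Big]\,
\Big[u^{2e_-(X)}x^{k(W)-1}(yz^2)^{n(W)}\Big].
\]
The first bracket is the monomial on the first line of the theorem. The second, summed over $Y$, gives $(1+x)^{e_-(\Eo)}(1+y)^{e_+(\Eo)}$. We claim that the third, summed over $X$, gives the remaining factor, which is
\[
u^{r(G_Q)+e_-(\Io)}\,Ra(G_Q;1,u^{-1},u^{-1}x,uyz^2).
\]
Lemma~\ref{lem:param} for $A=Q$ shows that $k(G_Q)=k(Q)=1$, so $r(G_Q)=k(B)-1$. The term of $W$ in this factor is thus $x^{k(W)-1}(yz^2)^{n(W)}$ times $u$ to the power
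\[
k(B)-1+e_-(\Io)-e_+(X)-e_-(\Io\setminus X)-\big(k(W)-1\big)+n(W).
\]
By \eqref{eq:nW}, this exponent is $|X|+e_-(X)-e_+(X)=2e_-(X)$, which proves the theorem.

If all edges are positive, the third bracket sums to $T(G_Q;x+1,yz^2+1)$. Replacing $x$ by $x-1$ gives the corollary.
\end{proof}

\subsection{The multivariate polynomial}

The multivariate expansion of \cite{VT} comes at no further cost. Attach a variable $\beta_e$ to each edge.

\begin{cor}
For every connected ribbon graph and every total order on its edges,
\[
\sum_{A\subseteq E}q^{k(A)}c^{f(A)}\prod_{e\in A}\beta_e
=\sum_{Q\in\cQ_G}c^{f(B)}\prod_{e\in B}\beta_e\prod_{e\in\Eo}(1+c\beta_e)
\sum_{W\subseteq G_Q}q^{k(W)}\prod_{e\in E(W)}\frac{\beta_e}{c}.
\]
\end{cor}
\begin{proof}
Sum packet by packet, using the first two formulas of Lemma~\ref{lem:param}.
\end{proof}

\appendix
\section{Example}

We record a circle by the cyclic word of its arrows, with a bar on those which point backwards. Reversing both arrows of an edge is immaterial. Let $G$ be the one-vertex ribbon graph $(1\,2\,3\,\bar1\,3\,2)$, in which the edge $1$ is twisted. We take $1\prec2\prec3$ and let $2$ be the only negative edge. The table lists the eight spanning subgraphs, grouped into packets, with their monomials in \eqref{eq:Rs} multiplied by $u$.
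\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|}
\hline
A&G^A&\text{lowest non-loop}&\cL(A)&\text{monomial}\\
\hline\hline
\emptyset&(1\,2\,3\,\bar1\,3\,2)&\text{none}&\emptyset&1\\
\hline
\{1\}&(1\,2\,3\,\bar1\,\bar2\,\bar3)&\text{none}&\emptyset&yz\\
\hline
\{1,2\}&(1\,\bar3\,\bar2\,\bar3\,1\,2)&\text{none}&\{1\}&xyz^2\\
\{2\}&(1\,\bar3\,\bar2\,\bar3)(1\,2)&1&\emptyset&x\\
\hline
\{1,3\}&(1\,\bar3\,1\,2\,3\,2)&\text{none}&\{1,2\}&y^2z^2\\
\{3\}&(1\,\bar3)(1\,2\,3\,2)&1&\emptyset&y\\
\{1,2,3\}&(1\,\bar3\,1\,2)(2\,3)&2&\{1\}&xy^2z^2\\
\{2,3\}&(1\,\bar3)(1\,2)(2\,3)&1&\emptyset&xy\\
\hline
\end{array}
\]
For instance, the process started at $\{2,3\}$ switches $1$, then $2$, and stops at $\{1,3\}$. Theorem~\ref{thm:main} gives
\[
u\,R_s(G;x+1,y,z)=1+yz+x(1+yz^2)+y(1+x)(1+yz^2),
\]
which is indeed the sum of the last column.

\end{document}
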